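\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\operatorname}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\semi}{\frac{\infty}{2}}
\newcommand{\bt}[1]{{\bf t}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Affine Demazure weight polytopes and simple reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Besson, Jeralds and Kiers found inequalities for the weight polytope of a Demazure module of an untwisted affine Lie algebra, and described the vertices on each of its faces. Their proofs use geometric invariant theory on affine Schubert varieties and the structure of twisted Bruhat orders. We obtain both theorems from one $\mf{sl}_2$ recursion, which removes a letter from a reduced word and, if necessary, reflects the linear functional being minimized. The argument also shows that the semi-infinite inequalities follow from the standard and opposite ones.
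\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\mf g$ be a Kac--Moody algebra with Borel subalgebra $\mf b$ and Weyl group $W$. A dominant integral weight $\lambda$ and an element $w\in W$ determine the Demazure module $V_\lambda^w=U(\mf b)v_{w\lambda}$. The convex hull of its weights is the \emph{Demazure weight polytope} $P_\lambda^w$. In finite type, Besson, Jeralds and Kiers \cite{BJK1} determined the inequalities and faces of $P_\lambda^w$ in order to study the saturation of Demazure characters. In \cite{BJK2} they treated untwisted affine type, where their two main results are:
\begin{enumerate}
\item a description of $P_\lambda^w$ by three families of inequalities, written with the Demazure products of the standard, opposite and semi-infinite Bruhat orders \cite[Theorem 6.5]{BJK2};
\item a parametrization of the vertices on any face by a lower Bruhat interval in a reflection subgroup of $W$ \cite[Theorem 10.8]{BJK2}.
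\end{enumerate}

Their proof that the inequalities in (1) are sufficient passes through the Borel--Weil theorem, the Hilbert--Mumford criterion, Hesselink's stratification, and orbit closures in three kinds of affine flag variety. Their proof of (2) uses Dyer's twisted Bruhat orders \cite{Dy2,Dy3}. It needs left and right diamond lemmas, a formula for twisted length along cosets, and the monotonicity of coset projections in two different orders.

\subsection{Removing one simple reflection}
We prove (1) and (2) in full, as Theorems \ref{inequalities} and \ref{faces}, with none of these tools. Suppose that $w=sw'>w'$, where $s$ is the reflection in a simple root $\alpha$, and that we wish to minimize a coweight $\xi$ on $P_\lambda^w$. Two observations suffice.
\begin{itemize}
\item[(i)] The weights of $V_\lambda^w$ are stable under $s$. So we may replace $\xi$ by $s\xi$ and assume that $\langle\alpha,\xi\rangle\le0$.
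\item[(ii)] They arise from the weights of $V_\lambda^{w'}$ by subtracting nonnegative multiples of $\alpha$, which cannot now decrease $\xi$. So we may replace $w$ by $w'$.
\end{itemize}
After $l(w)$ steps only the point $\lambda$ is left. The reflections applied to $\xi$ on the way are exactly those prescribed by the Demazure product, and this gives (1). The steps at which $\langle\alpha,\xi\rangle=0$ supply a word in a reflection subgroup, and its subwords give the interval in (2).

No result of \cite{BJK1,BJK2} is used. We rely on textbook facts about Weyl groups and integrable modules, and on the Coxeter structure of reflection subgroups, which is needed already to state (2).

The ingredients have a history. The module recursion in Lemma \ref{one-step} is classical; see \cite[\S3.2]{Kas}. Induction on a reduced word using the $s$-symmetry of $P_\lambda^w$ is how \cite[Theorem 4.7]{BJK1} finds the vertices in finite type, a result implicit in work of Dabrowski \cite{Dab}. The same symmetry appears in the recent reduction rules of \cite{BJK3}, which quote the inequalities and faces from \cite{BJK1,BJK2}. Also in finite type, Naito and Sagaki \cite[\S4.1]{NS} identify $P_\lambda^w$ with an extremal Mirkovi\'c--Vilonen polytope and compute its vertices from reduced words. Jahn and Stump \cite[Algorithm 3.16]{JS} study brick polyhedra by a related greedy procedure, steered by the signs of a linear functional on roots. For faces of Bruhat interval polytopes see \cite{TW,CDM}, and for intersections of Bruhat intervals with parabolic cosets see \cite{OR,Mar}. Our contribution is to run the recursion on the functional, and to show that this alone yields both affine theorems.

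\subsection{Outline of paper}
Section \ref{prelim} fixes notation and proves the recursion for weights. Section \ref{products} writes the Demazure products in terms of signs of roots. In Section \ref{ineq} we prove (1). Section \ref{cosets} follows one step of a Demazure product through a coset decomposition, and in Section \ref{face-section} we prove (2).

\section{Preliminaries on affine Lie algebras and Demazure modules}\label{prelim}

\subsection{Affine Lie algebras}
Let $\mf g\supset\mf b\supset\mf h$ be an untwisted affine Lie algebra with its standard Borel and Cartan subalgebras. We write $\alpha_0,\dots,\alpha_n$ for the simple roots, $s_i$ for the simple reflections, $e_i,f_i$ for the Chevalley generators, $\Lambda_i$ for the fundamental weights, $\delta$ for the null root, $K$ for the central element and $d$ for the derivation. The underlying finite root system is $\mathring\Phi$, with Weyl group $\mathring W$ and highest root $\theta=\delta-\alpha_0$. We let $\Phi=\mathring\Phi+\Z\delta=\Phi^+\sqcup\Phi^-$ denote the set of \emph{real} roots.

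A \emph{coweight} is an element of the rational span $\mf h_\Q$ of $d$ and the simple coroots. Convex hulls are taken over $\Q$ in $\mf h_\Q^*$. Choose coweights $\check\Lambda_i$ with $\langle\alpha_j,\check\Lambda_i\rangle=\delta_{ij}$; they are unique modulo $K$. The finite fundamental coweights $\check\omega_1,\dots,\check\omega_n$ satisfy $\langle\delta,\check\omega_i\rangle=0$ and $\langle\alpha_j,\check\omega_i\rangle=\delta_{ij}$ for $j\ge1$. A coweight $\eta$ is \emph{dominant} if $\langle\alpha_i,\eta\rangle\ge0$ for all $i$, and \emph{antidominant} if $-\eta$ is dominant. It is \emph{finite dominant} if $\langle\delta,\eta\rangle=0$ and $\langle\alpha_i,\eta\rangle\ge0$ for $i\ge1$. In these three cases we say that $\eta$ is \emph{appropriately dominant}, of type $\diamond=+$, $-$ or $\semi$ respectively.

We write $\le$ for the standard Bruhat order and $l$ for the length. Products and inverses of sets are taken elementwise. We use the following facts from \cite{BB,Kac}.
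\begin{itemize}
\item[(W1)] We have $s_iz>z$ if and only if $z^{-1}\alpha_i\in\Phi^+$. The reflection $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$.
\item[(W2)] In any Coxeter group, $\{e,s\}[e,y]=[e,\max(y,sy)]$ for a simple reflection $s$. (If $sy>y$, this is the subword property. If $sy<y$, apply that case to $sy$.)
\item[(W3)] A coweight $\xi$ with $\langle\delta,\xi\rangle>0$ is $W$-conjugate to a dominant one \cite[Proposition 5.8(b)]{Kac}.
\item[(W4)] The weight $\Lambda=\Lambda_0+\dots+\Lambda_n$ has trivial stabilizer in $W$.
\end{itemize}

\subsection{Demazure modules}
Let $\lambda$ be a dominant integral weight. Adding a multiple of $\delta$ to $\lambda$ only translates all weights, so we take $\langle\lambda,d\rangle\in\Q$. The irreducible module $V_\lambda$ is integrable. Its weights form a $W$-stable subset of $\lambda-\sum_i\Z_{\ge0}\alpha_i$, and the weight space of $w\lambda$ is a line $\C v_{w\lambda}$. Put
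$$
V_\lambda^w=U(\mf b)v_{w\lambda},\qquad P_\lambda^w=\op{conv}(\op{wt}V_\lambda^w),\qquad E_\lambda^w=\{q\lambda: q\le w\}.
$$
We treat the sets $\op{wt}V_\lambda^w$ and $E_\lambda^w$ together, and write $X^w$ for either one. In both cases $X^e=\{\lambda\}$.

\begin{lemma}\label{one-step}
Let $w=s_iw'>w'$. Then $X^w$ is finite, and
\begin{equation}\label{sandwich}
X^{w'}\ \subseteq\ X^w\ =\ s_iX^w\ \subseteq\ X^{w'}-\Z_{\ge0}\alpha_i.
\end{equation}
Moreover $E_\lambda^w=\{e,s_i\}E_\lambda^{w'}$.
\end{lemma}

\begin{proof}
By (W2), $E_\lambda^w=\{e,s_i\}E_\lambda^{w'}$. Let $q\le w'$. If $s_iq<q$, then $s_iq\lambda\in E_\lambda^{w'}$. If $s_iq>q$, then $\langle q\lambda,\alpha_i^\vee\rangle\ge0$ by (W1), so $s_iq\lambda\in q\lambda-\Z_{\ge0}\alpha_i$. This proves \eqref{sandwich} for $E_\lambda^w$.

Since $(w')^{-1}\alpha_i$ is positive, $w'\lambda+\alpha_i$ is not a weight of $V_\lambda$. Thus $v_{w'\lambda}$ is the highest vector of a finite-dimensional irreducible module for the copy of $\mf{sl}_2$ generated by $e_i,f_i$, and $v_{w\lambda}$ is its lowest vector. For $\mf p=\mf b\oplus\C f_i$, the PBW theorem gives $U(\mf p)=U(\mf b)\C[f_i]=\C[f_i]U(\mf b)$. As $f_iv_{w\lambda}=0$, we get
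$$
V_\lambda^w=U(\mf p)v_{w\lambda}=U(\mf p)v_{w'\lambda}=\C[f_i]V_\lambda^{w'}.
$$
This gives both inclusions in \eqref{sandwich}. Since $f_i$ is locally nilpotent, it also shows by induction that $V_\lambda^w$ is finite-dimensional. Being a $\mf p$-module, $V_\lambda^w$ has an $s_i$-stable set of weights.
\end{proof}

\section{Signs of roots and Demazure products}\label{products}

\subsection{Sign rules}
A \emph{sign rule} is a subset $\Psi\subset\Phi$ containing exactly one root from each pair $\pm\beta$. It is \emph{adapted} to a coweight $\eta$ if $\langle\beta,\eta\rangle\ge0$ for all $\beta\in\Psi$; then $\langle\beta,\eta\rangle\le0$ for all $\beta\notin\Psi$. The rules of interest are
$$
\Psi_+=\Phi^+,\qquad \Psi_-=\Phi^-,\qquad \Psi_\semi=\mathring\Phi^++\Z\delta,
$$
$$
\Psi_\eta=\{\beta\in\Phi:\langle\beta,\eta\rangle>0\}\cup\{\beta\in\Phi^+:\langle\beta,\eta\rangle=0\}.
$$
The rule $\Psi_\eta$ is adapted to $\eta$. If $\eta$ is appropriately dominant of type $\diamond$, then so is $\Psi_\diamond$.

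\begin{definition}\label{product-def}
For a sign rule $\Psi$ and $z\in W$, let $s_i*_\Psi z$ be the unique $z'\in\{z,s_iz\}$ with $(z')^{-1}\alpha_i\notin\Psi$. Thus
$$
s_i*_\Psi z=\begin{cases}s_iz,& z^{-1}\alpha_i\in\Psi,\\ z,& z^{-1}\alpha_i\notin\Psi.\end{cases}
$$
For a reduced word $w=s_{i_1}\cdots s_{i_k}$, put $w^{-1}*_\Psi z=s_{i_k}*_\Psi(\cdots(s_{i_1}*_\Psi z)\cdots)$. We write $*_+$, $*_-$, $*_\semi$, $*_\eta$ for the products given by the four rules above.
\end{definition}

Our arguments apply to any reduced word of $w$, and we fix one. When we write $w=sw'$, we mean that $s$ is its first letter and that $w'$ carries the rest of the word. Then
\begin{equation}\label{peel}
w^{-1}*_\Psi z=(w')^{-1}*_\Psi(s*_\Psi z).
\end{equation}

\subsection{Comparison with length functions}
This subsection checks that our products are those of \cite{BJK2}. It plays no role in the later proofs. In \cite{BJK2}, $s_i*_\bullet z$ is whichever of $z,s_iz$ has the larger length $l_\bullet$, and the operation is iterated as above. The four length functions are $l_\pm=\pm l$ and
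$$
l_\semi(x\bt\xi)=l(x)+\langle2\rho,\xi\rangle,\qquad
l_\eta(z)=l(z)-2\,\#\{\beta\in\Phi^+: z\beta\in\Phi^-,\ \langle\beta,\eta\rangle<0\}.
$$
Here $x\in\mathring W$, $\bt\xi$ is the translation by an element $\xi$ of the finite coroot lattice, $2\rho$ is the sum of $\mathring\Phi^+$, and $s_0=s_\theta\bt{-\theta^\vee}$. The agreement follows from a well-known sign computation; compare \cite[\S4.1]{INS}.

\begin{lemma}\label{signs}
For each of the four rules, $l_\bullet(s_iz)-l_\bullet(z)$ equals $1$ if $z^{-1}\alpha_i\in\Psi_\bullet$, and $-1$ otherwise.
\end{lemma}

\begin{proof}
For $l_\pm$ this is (W1). For $l_\eta$, exchange $z$ and $s_iz$ if necessary so that $\beta=z^{-1}\alpha_i$ is positive. Passing from $z$ to $s_iz$ creates the single new inversion $\beta$, and the claim follows.

For $l_\semi$, write $z=x\bt\xi$. If $i\ne0$, use (W1) in $\mathring W$. For $i=0$ we have $s_0z=s_\theta x\bt{\xi-x^{-1}\theta^\vee}$. Let $\epsilon_\gamma=\pm1$ be the sign of the root $x^{-1}\gamma$. With $\gamma$ running over $\mathring\Phi^+$,
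$$
l_\semi(s_0z)-l_\semi(z)=l(s_\theta x)-l(x)-\langle2x\rho,\theta^\vee\rangle
=\sum_{s_\theta\gamma\in\Phi^-}\epsilon_\gamma-\sum_\gamma\langle\gamma,\theta^\vee\rangle\epsilon_\gamma .
$$
For $\gamma\ne\theta$, the pairing $\langle\gamma,\theta^\vee\rangle$ is $1$ if $s_\theta\gamma$ is negative, and $0$ otherwise. So the difference is $-\epsilon_\theta$. This is the claim, since $z^{-1}\alpha_0\equiv-x^{-1}\theta$ modulo $\delta$.
\end{proof}

\begin{remark}\label{maximum}
The product $x*_\bullet z$ is also described in \cite{BJK2} as the maximum of $[e,x]z$ in the corresponding order $\le_\bullet$; see also \cite[Lemma 3.5]{CD}. This description, and with it independence of the reduced word, is quickly recovered. Dyer's orders satisfy, for $\gamma\in\Phi^+$,
$$
s_\gamma z<_\bullet z\iff z^{-1}\gamma\notin\Psi_\bullet
$$
(\cite[Proposition 1.2]{Dy2}, \cite[1.11, 1.14]{Dy3}). Let $x=x's_i>x'$ and $z'=s_i*_\bullet z$. Then $[e,x]z=[e,x']z'\cup[e,x']s_iz'$. For $q\le x'$, either $qs_i<q$ and $qs_iz'\in[e,x']z'$, or else $\gamma=q\alpha_i$ is positive and $qs_iz'=s_\gamma qz'<_\bullet qz'$. Hence the maximum of $[e,x']z'$, which is $x'*_\bullet z'=x*_\bullet z$ by induction, is also the maximum of $[e,x]z$.
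\end{remark}

\section{The support function and the inequalities of $P_\lambda^w$}\label{ineq}

For a finite nonempty set of weights $X$ and a coweight $\xi$, put
$$
m(X,\xi)=\min_{\mu\in X}\langle\mu,\xi\rangle,\qquad X[\xi]=\{\mu\in X:\langle\mu,\xi\rangle=m(X,\xi)\}.
$$
The next lemma records the observations (i) and (ii) of the introduction.

\begin{lemma}\label{minimize}
Let $w=s_iw'>w'$, and let $\xi$ be a coweight.
\begin{itemize}
\item[(a)] We have $m(X^w,\xi)=m(X^w,s_i\xi)$ and $X^w[\xi]=s_iX^w[s_i\xi]$.
\item[(b)] If $\langle\alpha_i,\xi\rangle\le0$, then $m(X^w,\xi)=m(X^{w'},\xi)$. If $\langle\alpha_i,\xi\rangle<0$, then also $X^w[\xi]=X^{w'}[\xi]$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $s_iX^w=X^w$. For (b), by \eqref{sandwich} we have $X^{w'}\subseteq X^w$, and every other point of $X^w$ is $\mu-k\alpha_i$ with $\mu\in X^{w'}$ and $k>0$. The value of $\xi$ at this point is at least $\langle\mu,\xi\rangle$, and is strictly larger if $\langle\alpha_i,\xi\rangle<0$.
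\end{proof}

\begin{proposition}\label{support}
Let $\eta$ be any coweight, $\Psi$ a sign rule adapted to $\eta$, and $v\in W$. Then
$$
m(X^w,v\eta)=\langle\lambda,(w^{-1}*_\Psi v)\eta\rangle .
$$
\end{proposition}

\begin{proof}
We induct on $l(w)$, the case $w=e$ being clear. Write $w=s_iw'$ and $v'=s_i*_\Psi v\in\{v,s_iv\}$. Since $(v')^{-1}\alpha_i\notin\Psi$, we have $\langle\alpha_i,v'\eta\rangle\le0$. By Lemma \ref{minimize} and induction,
$$
m(X^w,v\eta)=m(X^w,v'\eta)=m(X^{w'},v'\eta)=\langle\lambda,((w')^{-1}*_\Psi v')\eta\rangle .
$$
Now apply \eqref{peel}.
\end{proof}

\begin{corollary}\label{vertices}
The set of vertices of $P_\lambda^w$ is $E_\lambda^w$.
\end{corollary}

\begin{proof}
By Proposition \ref{support} with $v=e$ and $\Psi=\Psi_\eta$, every coweight $\eta$ has the same minimum on $\op{wt}V_\lambda^w$ as on $E_\lambda^w$. So the two sets have the same convex hull. Each $q\lambda\in E_\lambda^w$ is a vertex, since it is the unique weight of $V_\lambda$ maximizing $q\sum_i\check\Lambda_i$.
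\end{proof}

We can now prove the first theorem. Its last sentence is an addition to \cite[Theorem 6.5]{BJK2}.

\begin{theorem}\label{inequalities}
A rational weight $\mu$ lies in $P_\lambda^w$ if and only if $\langle\mu,K\rangle=\langle\lambda,K\rangle$ and, for all $v\in W$,
\begin{enumerate}
\item $\langle\lambda,(w^{-1}*_+v)\check\Lambda_i\rangle\le\langle\mu,v\check\Lambda_i\rangle$ for $0\le i\le n$;
\item $\langle\lambda,(w^{-1}*_-v)(-\check\Lambda_i)\rangle\le\langle\mu,v(-\check\Lambda_i)\rangle$ for $0\le i\le n$;
\item $\langle\lambda,(w^{-1}*_\semi v)\check\omega_i\rangle\le\langle\mu,v\check\omega_i\rangle$ for $1\le i\le n$.
\end{enumerate}
Moreover, the family (3) is implied by the other conditions.
\end{theorem}

\begin{proof}
All roots vanish on $K$, so the equation holds on $P_\lambda^w$. The inequalities hold there by Proposition \ref{support}, since $\Psi_+$, $\Psi_-$ and $\Psi_\semi$ are adapted to $\check\Lambda_i$, $-\check\Lambda_i$ and $\check\omega_i$ respectively.

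Conversely, suppose that $\mu$ satisfies the equation, (1) and (2), but $\mu\notin P_\lambda^w$. Then some coweight $\xi$ separates $\mu$ from the polytope:
\begin{equation}\label{separate}
\langle\mu,\xi\rangle<m(\op{wt}V_\lambda^w,\xi).
\end{equation}
This is an open condition on $\xi$, so we may assume that $\langle\delta,\xi\rangle\ne0$. Applying (W3) to $\pm\xi$, we write $\xi=v\eta$ with $v\in W$ and
$$
\eta=\sum_ic_i(\pm\check\Lambda_i)+cK,\qquad c_i\ge0,
$$
where the sign is that of $\langle\delta,\xi\rangle$. Take the corresponding linear combination of the equation and of the inequalities (1) or (2) for this $v$. Since $W$ fixes $K$, it reads
$$
\langle\lambda,(w^{-1}*_\pm v)\eta\rangle\le\langle\mu,\xi\rangle .
$$
By Proposition \ref{support}, the left side is $m(\op{wt}V_\lambda^w,\xi)$. This contradicts \eqref{separate}.
\end{proof}

\section{Reflection subgroups and coset representatives}\label{cosets}

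For any coweight $\eta$, let $\Phi_\eta=\{\beta\in\Phi:\langle\beta,\eta\rangle=0\}$ and $\Phi_\eta^+=\Phi_\eta\cap\Phi^+$. Put
$$
W(\eta)=\langle s_\beta:\beta\in\Phi_\eta\rangle,\qquad W^{(\eta)}=\{u\in W:u\Phi_\eta^+\subset\Phi^+\}.
$$
The group $W(\eta)$ fixes $\eta$ and preserves $\Phi_\eta$. If $\eta$ is dominant or antidominant, it is a standard parabolic subgroup and $W^{(\eta)}$ consists of the minimal coset representatives. If $\eta$ is finite dominant, it is the affine Weyl group $(W_J)_{\rm af}$ of $J=\{j\ge1:\langle\alpha_j,\eta\rangle=0\}$ and $W^{(\eta)}$ consists of Peterson's representatives \cite[Lemmas 10.5, 10.6]{LS}. So our notation agrees with that of \cite{BJK2}. We recall the standard structure of reflection subgroups \cite[\S3]{Dy1}.

\begin{itemize}
\item[(R1)] $W(\eta)$ is a Coxeter group. Its simple reflections are the $s_\beta$ with $\beta\in\Phi_\eta^+$ and $s_\beta(\Phi_\eta^+\setminus\{\beta\})\subset\Phi^+$. For such a $\beta$ and $y\in W(\eta)$, the element $s_\beta y$ is longer than $y$ in $W(\eta)$ if and only if $y^{-1}\beta\in\Phi^+$.
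\item[(R2)] Each $z\in W$ factors uniquely as $z=\pi^{(\eta)}(z)\,\pi_{(\eta)}(z)$, with $\pi^{(\eta)}(z)\in W^{(\eta)}$ and $\pi_{(\eta)}(z)\in W(\eta)$.
\end{itemize}
We write $[e,y]_\eta$ for an interval in the ordinary Bruhat order of the Coxeter group $W(\eta)$. The next lemma describes the effect of one letter on the factorization (R2).

\begin{lemma}\label{trichotomy}
Let $u\in W^{(\eta)}$ and $y\in W(\eta)$, let $\Psi$ be adapted to $\eta$, and put $c=\langle\alpha_i,u\eta\rangle$.
\begin{itemize}
\item[(a)] If $c<0$, then $s_i*_\Psi(uy)=uy$.
\item[(b)] If $c>0$, then $s_i*_\Psi(uy)=(s_iu)y$, and $s_iu\in W^{(\eta)}$.
\item[(c)] If $c=0$, then $t=u^{-1}s_iu$ is a simple reflection of $W(\eta)$, and $s_i*_\Psi(uy)\in\{uy,uty\}$. For $\Psi=\Psi_\eta$ the product is $u\max(y,ty)$, the maximum being taken in $W(\eta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\beta=u^{-1}\alpha_i$. The product is decided by whether $y^{-1}\beta\in\Psi$, and $\langle y^{-1}\beta,\eta\rangle=c$. This gives the products in (a) and (b). If $c\ne0$, then $u\Phi_\eta^+\subset\Phi^+\setminus\{\alpha_i\}$, so $s_iu\in W^{(\eta)}$ by (W1).

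Now let $c=0$, so that $\beta\in\Phi_\eta$ and $t=s_\beta$. The element $u$ preserves the sign of every root in $\Phi_\eta$, so $\beta$ is positive. For $\gamma\in\Phi_\eta^+\setminus\{\beta\}$, the root $u(t\gamma)=s_i(u\gamma)$ is positive by (W1), and hence so is $t\gamma$. Thus $t$ is simple by (R1). Finally $s_iuy=uty$, and $y^{-1}\beta$ lies in $\Psi_\eta$ exactly when it is positive, that is, when $ty$ is longer than $y$.
\end{proof}

In all three cases, $\pi^{(\eta)}(s_i*_\Psi uy)$ depends only on $i$ and $u$. Iterating along the word, we obtain
\begin{equation}\label{same-coset}
\pi^{(\eta)}(w^{-1}*_\Psi v)=\pi^{(\eta)}(w^{-1}*_\eta v)\qquad\text{for all $v\in W$ and all $\Psi$ adapted to $\eta$.}
\end{equation}

\section{Vertices on the faces of $P_\lambda^w$}\label{face-section}

We repeat the induction of Proposition \ref{support}, now keeping track of where the minimum is attained.

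\begin{proposition}\label{invariant}
Let $u_0\in W^{(\eta)}$ and $y_0\in W(\eta)$, and factor $w^{-1}*_\eta(u_0y_0)=uy$ as in (R2). Then
$$
[e,y_0]_\eta^{-1}\,u_0^{-1}\,E_\lambda^w[u_0\eta]=[e,y]_\eta^{-1}\,u^{-1}\lambda .
$$
\end{proposition}

\begin{proof}
The case $w=e$ is clear. Write $w=s_iw'$, factor $s_i*_\eta(u_0y_0)=u_1y_1$ as in (R2), and abbreviate $E=E_\lambda^w$ and $E'=E_\lambda^{w'}$. By \eqref{peel} and induction, it suffices to show that
\begin{equation}\label{step}
[e,y_0]_\eta^{-1}\,u_0^{-1}\,E[u_0\eta]=[e,y_1]_\eta^{-1}\,u_1^{-1}\,E'[u_1\eta].
\end{equation}
Put $c=\langle\alpha_i,u_0\eta\rangle$ and apply Lemmas \ref{trichotomy} and \ref{minimize}.
\begin{itemize}
\item[(a)] If $c<0$, then $u_1=u_0$, $y_1=y_0$, and $E[u_0\eta]=E'[u_1\eta]$.
\item[(b)] If $c>0$, then $u_1=s_iu_0$, $y_1=y_0$, and $E[u_0\eta]=s_iE[u_1\eta]=s_iE'[u_1\eta]$.
\item[(c)] If $c=0$, then $u_1=u_0$ and $y_1=\max(y_0,ty_0)$, where $t=u_0^{-1}s_iu_0$. Since $s_i$ fixes $u_0\eta$ and $E=\{e,s_i\}E'$, we have $E[u_0\eta]=\{e,s_i\}E'[u_1\eta]$. By (W2) in the group $W(\eta)$,
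$$
[e,y_0]_\eta^{-1}\,u_0^{-1}\{e,s_i\}=[e,y_0]_\eta^{-1}\{e,t\}\,u_0^{-1}=[e,y_1]_\eta^{-1}\,u_1^{-1}.
$$
\end{itemize}
In each case \eqref{step} follows.
\end{proof}

For $\eta$ appropriately dominant of type $\diamond$ and $v\in W^{(\eta)}$, the face $\mathcal F(v,\eta)$ is defined in \cite{BJK2} by
$$
\mathcal F(v,\eta)=\{\mu\in P_\lambda^w:\langle\mu,v\eta\rangle=\langle\lambda,(w^{-1}*_\diamond v)\eta\rangle\}.
$$
By Proposition \ref{support}, this is the locus on which $v\eta$ is minimal. Every nonempty face has this form. Indeed, every coweight is $W$-conjugate to an appropriately dominant one, by (W3) or by the finite theory when $\langle\delta,\xi\rangle=0$, and (R2) lets us take $v\in W^{(\eta)}$.

\begin{theorem}\label{faces}
Let $\lambda$ be a dominant integral weight and $w\in W$. Let $\eta$ be appropriately dominant of type $\diamond$, and let $v\in W^{(\eta)}$. Put
$$
u=\pi^{(\eta)}(w^{-1}*_\diamond v),\qquad y=\pi_{(\eta)}(w^{-1}*_\eta v).
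$$
Then
$$
\Omega:=W(\eta)\cap u^{-1}[e,w^{-1}]v=[e,y]_\eta ,
$$
and the map $x\mapsto vx^{-1}u^{-1}\lambda$ sends $\Omega$ onto the set of vertices of $P_\lambda^w$ that lie on $\mathcal F(v,\eta)$.
\end{theorem}

\begin{proof}
By \eqref{same-coset}, $w^{-1}*_\eta v=uy$. By Corollary \ref{vertices}, the set of vertices on $\mathcal F(v,\eta)$ is $E_\lambda^w[v\eta]$. Proposition \ref{invariant} with $u_0=v$ and $y_0=e$ gives
\begin{equation}\label{face-formula}
E_\lambda^w[v\eta]=v\,[e,y]_\eta^{-1}\,u^{-1}\lambda .
\end{equation}

It remains to show that $\Omega=[e,y]_\eta$. This assertion does not involve $\lambda$, so we may use the weight $\Lambda$ of (W4). Let $x\in W(\eta)$ and $q=vx^{-1}u^{-1}$. Since $x$ and $y$ fix $\eta$, Proposition \ref{support} gives
$$
\langle q\Lambda,v\eta\rangle=\langle\Lambda,u\eta\rangle=m(E_\Lambda^w,v\eta).
$$
Using this, \eqref{face-formula}, and the triviality of the stabilizer of $\Lambda$, we conclude that
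\[
x\in\Omega\iff q\le w\iff q\Lambda\in E_\Lambda^w\iff q\Lambda\in E_\Lambda^w[v\eta]\iff x\in[e,y]_\eta .\qedhere
\]
\end{proof}

\begin{example}
In type $A_2^{(1)}$, take $\eta=\check\omega_1$, $v=e$ and $w=s_2s_1s_0s_2$. Then $W(\eta)$ is infinite dihedral, with simple reflections $s_2$ and $t=s_1s_0s_1$. Reading $w$ from the left, the numbers $c$ of Lemma \ref{trichotomy} are $0,1,0,1$. The second and fourth letters give $u=s_2s_1$, while the first and third give $y=ts_2$. So $\Omega=\{e,s_2,t,ts_2\}$, and the vertices on $\mathcal F(e,\check\omega_1)$ are
$$
s_1s_2\lambda,\qquad s_2s_1s_2\lambda,\qquad s_1s_0s_2\lambda,\qquad s_2s_1s_0s_2\lambda .
$$
\end{example}

\begin{remark}
The map in Theorem \ref{faces} is a bijection when $\lambda$ is regular. We did not need the assumption, made in \cite[\S8]{BJK2}, that $w$ be maximal in its coset modulo the stabilizer of $\lambda$. Propositions \ref{support} and \ref{invariant} use neither the dominance of $\eta$ nor the affine type of $\mf g$. They give the support function and the vertices of all faces of $P_\lambda^w$ for any symmetrizable Kac--Moody algebra.
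\end{remark}

\end{document}
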